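\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand\maxim{\mathfrak m}
\newcommand\St{\operatorname{St}}
\newcommand\gfd{\operatorname{gfd}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\End{\operatorname{End}}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\br{\mathbf r}
\newcommand\bs{\mathbf s}
\newcommand\bt{\mathbf t}
\newcommand\be{\mathbf e}
\newcommand\pair[2]{\langle #1,#2\rangle}
\newcommand\OO{\mathcal O}

\title[Small MCMs over modular rings of invariants]{Small maximal Cohen-Macaulay modules over modular rings of invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
In positive characteristic, invariant rings of reductive groups can be arbitrarily far from Cohen-Macaulay. We prove that large classes of them nevertheless satisfy Hochster's small MCM conjecture. This holds for the vector invariants of sufficiently many copies of any representation, in every characteristic. For a semisimple group, it holds for all representations that lift to characteristic zero, once the characteristic exceeds a bound depending only on the group. The latter result extends to mixed characteristic. An appendix disproves Schoutens' F-decomposability conjecture.
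\end{abstract}
\maketitle

\section{Introduction}
A \emph{small MCM} over a local ring is a non-zero finitely generated module whose depth equals the dimension of the ring. Hochster conjectured that every complete local domain has one. This has recently been shown to fail in characteristic zero (\cite{Ang,Chen,OAI}; see the survey \cite{AngS}), which makes it all the more pressing to know which rings do have one.

In characteristic $p$, the main tool is to decompose Frobenius transforms. Hartshorne, Hochster and Peskine-Szpiro treated three-dimensional graded rings in this way (see \cite{HoCurr}). Schoutens treated three-dimensional rings that are F-split \cite{SchF} or pseudo-graded \cite{SchD}, and \cite{ST} has further cases. These arguments count summands against lower local cohomology of finite length. The criterion of \cite{Xie} is of a different nature and concerns rings of Cohen-Macaulay defect one.

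Here we study the ring of invariants $k[V]^G$ of a reductive group, with no restriction on its dimension, depth or non-Cohen-Macaulay locus. The theorem of Hochster and Roberts \cite{HR} says that it is Cohen-Macaulay if $G$ is linearly reductive. This fails for every other reductive group \cite{Kem}. Indeed, each such group has a representation $V$ for which $k[V^{\oplus m}]^G$ has Cohen-Macaulay defect at least $m-2$, for all $m$ \cite{Koh}. When $G$ is finite, $k[V]$ is still a small MCM. When $\dim G>0$, there is no such obvious candidate.

Throughout, $k$ is algebraically closed of characteristic $p>0$. A \emph{graded small MCM} gives a small MCM over every local ring of $k[V]^G$ and over its completion.

\begin{theorem}\label{T:vector}
Let $G$ be any reductive group and $V$ any representation. Then $k[V^{\oplus m}]^G$ has a graded small MCM for all sufficiently large $m$.
\end{theorem}

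Say that $V$ is \emph{saturated} if, for each weight $\chi$ and root $\alpha$, all $\chi-i\alpha$ with $0\le i\le\pair\chi{\alpha^\vee}$ are weights. Representations that lift to characteristic zero are saturated, as are those with a good or a Weyl filtration.

\begin{theorem}\label{T:main}
For each $D$ there is an $N$ with the following property. Let $G$ have semisimple identity component of dimension at most $D$, and let $V$ be a representation. Then $k[V]^G$ has a graded small MCM in each of these cases:
\begin{enumerate}
\item\label{i:sat} $p\ge N$ and $V$ is saturated;
\item\label{i:irr} $p\ge N$, $G$ is connected and simple, and $V$ is irreducible of dimension at least $N$;
\item\label{i:vec} $p$ is arbitrary and $V$ is a direct sum of at least $N$ copies of some representation;
\item\label{i:forms} $p$ is arbitrary, $G=\mathrm{SL}_n$, and $V$ is the space of forms of some degree $\ge N$.
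\end{enumerate}
\end{theorem}

The bound $N$ does not depend on $V$. So \eqref{i:sat} includes representations whose weights are huge compared to $p$, about which reduction from characteristic zero says nothing. It also yields small MCMs in mixed characteristic (Corollary~\ref{C:mixed}).

Our modules are covariants of tilting modules. The closest earlier results we know are Hashimoto's theorem that $k[V]^G$ is strongly F-regular when $k[V]$ has a good filtration \cite{Has}, and the work on Cohen-Macaulay modules of covariants and Frobenius summands in \cite{VdB,SVdB,RSV}. In all of these the invariant ring is itself Cohen-Macaulay.

As in \cite{SchD}, we split a Frobenius transform. The splitting comes from the Steinberg block of a Frobenius kernel of $G$, rather than from a derivation of the ring. In \S\ref{s:St} we show that summands in this block lift from a truncated polynomial ring to $k[V]$. In \S\ref{s:crit} we split off such a summand through an element that kills lower local cohomology; this replaces the counting argument. The theorems follow in \S\ref{s:app}. Schoutens suspected that $k$ is the only module all of whose Frobenius transforms are indecomposable \cite[\S2]{SchD}, which would have proved the conjecture in dimension three. The appendix gives a normal hypersurface with this property in every characteristic $p$.

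We do not decide the conjecture for three-dimensional rings of characteristic $p$. Nor do we treat every representation: for instance, tensor products of a few Frobenius twists of small modules are in general not covered.

\section{Steinberg modules and truncated polynomial rings}\label{s:St}
In this section and the next, $G=Z\times G_1\times\dots\times G_n$, with $Z$ a torus and each $G_j$ simple and simply connected. Put $S:=k[V]$, $R:=S^G$, $\maxim:=R_+$ and $d:=\dim R$. For a representation $U$, the module of covariants
$$M(U):=(U\otimes S)^G$$
is a finitely generated, torsion-free, graded $R$-module. For $q=p^e$, let $S^q$ be the subring of $q$-th powers and put $\bar S:=S/S^q_+S$.

Let $\rho=\sum\rho_j$ and $\rho^\vee=\sum\rho_j^\vee$ be the half-sums of the positive roots and coroots, and set $\varrho:=\pair\rho{2\rho^\vee}\ge n$. For a weight $\chi$, put $|\chi|_j:=\max_w\pair{w\chi}{2\rho_j^\vee}$, with $w$ in the Weyl group. Let $|U|_j$ be the maximum of $|\chi|_j$ over the weights of $U$. This is additive on tensor products and unchanged by duality.

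For $\br=(r_1,\dots,r_n)$, let $G_\br$ be the product of the $r_j$-th Frobenius kernels of the $G_j$, and write $U^{(\br)}$ for the corresponding twist. Let $\St_\br$ be the Steinberg module, of highest weight $\sum(p^{r_j}-1)\rho_j$. We put $\be:=(e,\dots,e)$.

\subsection*{Good filtrations}
Let $\nabla(\nu)$, $\Delta(\nu)$ and $L(\nu)$ be the induced, Weyl and simple modules. Let $\gfd U$ be the supremum of all $t$ such that $\Ext^t_G(\Delta(\kappa),U)\neq0$ for some $\kappa$. Call $U$ \emph{good} if it has a good filtration, that is, if $\gfd U\le0$, and \emph{tilting} if $U$ and $U^*$ are good. We use the following facts from \cite[Part II]{Jan}, applied factor by factor.
\begin{enumerate}
\item[(a)] If $B$ is good, then $\gfd(U\otimes B)\le\gfd U$. A module $U$ is good as soon as $H^1(G,U\otimes\nabla(\nu))=0$ for all $\nu$ (4.16, 4.21).
\item[(b)] $\St_\br$ is tilting and self-dual, and it is simple and injective over $G_\br$. We have $\St_{\br+\bs}=\St_\br\otimes\St_\bs^{(\br)}$, and the exact functor $\St_\br\otimes(-)^{(\br)}$ preserves good modules (3.17--3.19, 10.2). By Kempf vanishing, $\St_\br\otimes U$ is good if $|U|_j<p^{r_j}$ for all $j$.
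\item[(c)] For every $U$, the \emph{Steinberg component} $\St_\br\otimes\Hom_{G_\br}(\St_\br,U)$ is a direct summand of $U$, with functorial projection (10.5; see also \cite{And}).
\item[(d)] If $\Ext^t_G(\Delta(\kappa),L(\nu))\ne0$, then $\kappa\le\nu$. If $H^t(G,L(\nu))\neq0$, then $pt\le\pair{\nu+\rho}{2\rho^\vee}$ (6.20). An indecomposable tilting module whose highest weight satisfies $\pair{\nu+\rho}{2\rho^\vee}\le p$ is simple (5.6).
\end{enumerate}
Any representation $U$ is a direct summand of $U\otimes U^*\otimes U$. Hence $\St_\br$ is a direct summand of $\St_\br^{\otimes3}$.

Koszul complexes and large Steinberg modules are familiar ways of producing good filtrations (see \cite{AJ,vdK}). What we need is the following bound.

\begin{lemma}\label{L:good}
Suppose that
\begin{equation}\label{eq:r}
p^{r_j+1}>6\varrho|V|_j\quad\text{for all $j$},
\end{equation}
and put $\bt:=\br+\be$. Then $\St_\bt\otimes S$, $\St_\bt\otimes S^q_+S$ and $\St_\bt\otimes\bar S$ are good.
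\end{lemma}
\begin{proof}
We first show that $A_i:=\St_\br\otimes\bigwedge^iV^*$ has $\gfd A_i<i$ for $i\ge1$. If $ip\le6\varrho$, then $i|V|_j<p^{r_j}$ and (b) applies. So let $ip>6\varrho$, and suppose that $\Ext^t_G(\Delta(\kappa),A_i)\ne0$. By (d), $|\kappa|_j\le|A_i|_j$. Since $A_i$ is injective over $G_\br$, this Ext group equals $H^t(G,U)$, where $U^{(\br)}=\Hom_{G_\br}(\Delta(\kappa),A_i)$. Now $|U|_j\le2|\rho|_j+2i|V|_j/p^{r_j}$, so (d) gives
$$pt\le3\varrho+\sum_j2i|V|_j/p^{r_j}<ip/2+ip/3.$$
Thus $t<i$.

The Koszul complex resolves $S_D$, for $D\ge1$, by the modules $\bigwedge^iV^*\otimes S_{D-i}$ with $i\ge1$, placed in homological degree $i-1$. The tensor product of such a term with $\St_\br$ is a direct summand of $A_i\otimes(\St_\br\otimes S_{D-i})\otimes\St_\br$. By induction on $D$ and (a), it has $\gfd<i$. Hence $\St_\br\otimes S_D$ is good. As $\bt$ also satisfies \eqref{eq:r}, the module $\St_\bt\otimes S$ is good too.

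The ideal $S^q_+S$ is likewise resolved by the $\bigwedge^i(S^q)_q\otimes S$. Here $(S^q)_q$ is the $e$-th Frobenius twist of a module with the same weights as $V^*$. By (b) and the first paragraph, $\gfd(\St_\bt\otimes\bigwedge^i(S^q)_q)<i$. The same argument therefore shows that $\St_\bt\otimes S^q_+S$ is good. Then so is the quotient $\St_\bt\otimes\bar S$.
\end{proof}

\begin{lemma}\label{L:lift}
In the situation of Lemma~\ref{L:good}, let $\Omega$ be a representation such that $\St_\bt\otimes\Omega$ and $\St_\bt\otimes\Omega^*$ are good. Write the Steinberg component of $\Omega\otimes\bar S$ as $\St_\bt\otimes E^{(\bt)}$. Then $E$ is a graded tilting module. Moreover, let $T$ be tilting and put $Y:=\St_\bt\otimes T^{(\bt)}$.
\begin{enumerate}
\item Every $G$-map $Y\to\Omega\otimes\bar S$ lifts to a $G$-map $Y\to\Omega\otimes S$.
\item Every $G$-map $\Omega\otimes\bar S\to Y$ lifts to an $S^q$-linear $G$-map $\Omega\otimes S\to Y\otimes S^q$.
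\end{enumerate}
Homogeneous maps have homogeneous lifts.
\end{lemma}
\begin{proof}
Let $B$ be good, let $\Omega'$ be $\Omega$ or $\Omega^*$, and let $X$ be $\bar S$ or $S^q_+S$. Then $\St_\bt\otimes B^{(\bt)}\otimes\Omega'\otimes X$ is good, because it is a direct summand of
$$(\St_\bt\otimes B^{(\bt)})\otimes(\St_\bt\otimes\Omega')\otimes(\St_\bt\otimes X).$$
In particular,
$$H^1(G,\nabla(\nu)\otimes E)=H^1(G,\St_\bt\otimes\nabla(\nu)^{(\bt)}\otimes\Omega\otimes\bar S)=0,$$
so $E$ is good.

The graded $S$-module $\Hom_{S^q}(S,S^q)$ is free of rank one. Its homogeneous generator $\operatorname{Tr}$ is $G$-equivariant up to a character, and it identifies $\bar S^*$ with $\bar S$ up to that character. Applying the previous argument to $\Omega^*$ thus shows that $E^*$ is good.

Assertion (1) follows from $H^1(G,Y^*\otimes\Omega\otimes S^q_+S)=0$. A map as in (2) is a semi-invariant element of $Y\otimes\Omega^*\otimes\bar S$. It lifts to $Y\otimes\Omega^*\otimes S$ for the same reason. Multiplying by the lift and applying $\operatorname{Tr}$ gives the required map.
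\end{proof}

\section{A criterion for a small MCM}\label{s:crit}
For a real cocharacter $\xi$ of the maximal torus, put $\|\xi\|_j:=\max_w|\pair{w\rho_j}\xi|$. Let $I$ be a non-empty set of indices of factors $G_j$ acting non-trivially on $V$, and let $\gamma,h$ be positive integers. We call $V$ \emph{$(\gamma,h)$-wide on $I$} if, for every $\xi$, at least $h$ weights $\chi$ of $V$, counted with multiplicity, satisfy
\begin{equation}\label{eq:wide}
\gamma\pair\chi\xi\le-\max_{j\in I}|V|_j\|\xi\|_j.
\end{equation}

\begin{proposition}\label{P:crit}
Let $V$ be $(\gamma,h)$-wide on $I$. Let $\br$ satisfy \eqref{eq:r}, with $r_j=0$ for $j\notin I$, and let $0\le s_j\le r_j$. Let $a,a',l$ be positive integers, put $b:=a+2la'+1$, and assume that
$$h\ge b+\dim G,\qquad a|V|_j\ge n\gamma p^{r_j},\qquad a'|V|_j\ge n\gamma p^{s_j}\qquad(j\in I).$$
Let $\mathcal T$ be the finite set of indecomposable tilting modules $T$ on which $Z$ acts trivially and which satisfy $p^{r_j}|T|_j\le b|V|_j$ for all $j$. Assume one of the following:
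\begin{enumerate}
\item[(i)] $l=1$ and all members of $\mathcal T$ are simple;
\item[(ii)] $I=\{1,\dots,n\}$, and any composition of $l$ non-isomorphisms between members of $\mathcal T$ is zero.
\end{enumerate}
Then there is a tilting module $U$ containing $\St_{\br-\bs}^{(\bs)}$ such that $U\otimes S$ is good and $H^i_\maxim(M(U))=0$ for all $i<d$.
\end{proposition}

The proof occupies the rest of this section. Put
$$\rho_I:=\sum_{j\in I}\rho_j,\qquad\lambda:=\sum_{j\in I}p^{r_j}\rho_j,\qquad\lambda':=\sum_{j\in I}p^{s_j}\rho_j.$$
Let $\mathfrak B$ be the flag variety of $\prod_{j\in I}G_j$. For dominant $\mu$ supported on $I$, we view $\nabla(\mu)$ as the space of sections of a line bundle $L_\mu$ on $\mathfrak B$. The direct sum of these $\nabla(\mu)$ is a finitely generated domain.

\subsection*{Covariants without base points}
Suppose that $(v,y)\in\mathbb P(V)\times\mathfrak B$ is unstable for $\OO(a)\boxtimes L_\lambda$. By the Hilbert-Mumford criterion \cite[Theorem 2.1]{GIT}, there are $g\in G$ and $\xi$ such that every weight $\chi$ occurring in $gv$ satisfies
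$$a\pair\chi\xi>-\sum_{j\in I}p^{r_j}\|\xi\|_j\ge-\frac a\gamma\max_{j\in I}|V|_j\|\xi\|_j.$$
By \eqref{eq:wide}, $gv$ then lies in one of finitely many linear subspaces of codimension at least $h$. The same holds with $(a',\lambda')$ in place of $(a,\lambda)$, and for $v$ in the nullcone.

Hence there are a closed cone $\Sigma\subset V$ of codimension at least $b$ and an integer $m\ge1$ such that each of the three spaces
$$\mathcal U:=(S_{am}\otimes\nabla(m\lambda))^G,\qquad\mathcal U':=(S_{a'm}\otimes\nabla(m\lambda'))^G,\qquad R_{a'm}$$
has no common zero on $(V\setminus\Sigma)\times\mathfrak B$.

Fix a power $q_0$ of $p$ such that infinitely many $q=p^e$ have the form $q_0+tm$. From now on, $q$ denotes such a power. Put
$$P:=\nabla(q\lambda'-\rho_I),\qquad Q:=\nabla(q\lambda-\rho_I),\qquad W:=\nabla(q_0\lambda-\rho_I)^*.$$
The modules $P$ and $Q$ are Steinberg modules for $\prod_{j\in I}G_j$, while $W$ does not depend on $q$.

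The sum $\bigoplus_\mu M(\nabla(\mu)\otimes W)$ is a finitely generated module over the finitely generated $R$-algebra $\bigoplus_\mu M(\nabla(\mu))$. By generic freeness, there is a non-zero $c_0\in R$ such that $R[1/c_0]$ is regular and every $M(\nabla(\mu)\otimes W)[1/c_0]$ is projective. By local duality, for each $\mu$ some power of $c_0$ kills $H^i_\maxim(M(\nabla(\mu)\otimes W))$ for all $i<d$. The annihilators of these modules are homogeneous, so we may replace $c_0$ by a non-zero homogeneous component and retain this last property.

Choose a linear subspace $\Lambda\subseteq V$ of dimension $b$ with $\Lambda\cap\Sigma\subseteq\{0\}$ and $c_0|_\Lambda\ne0$.

\subsection*{Factoring through a fixed module}
\begin{lemma}\label{L:phi}
There is a weight $\mu_1$ with the following property. For all large $q=q_0+tm$ and all $f\in R_{2a'mt}$, there is an $S$-linear $G$-endomorphism $\varphi$ of $P\otimes S$, homogeneous of degree $2a'mt$, such that
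\begin{enumerate}
\item $\varphi$ factors equivariantly through a finite sum of copies of $\nabla(\mu_1)\otimes S$;
\item $\varphi(x)=f(x)\,\mathrm{id}_P$ for every $x\in\Lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\mu_0:=q_0\lambda'-\rho_I$ and
$$\mathcal M:=\bigoplus_{t_1,t_2\ge0}k[\Lambda]_{a'm(t_1+t_2)}\otimes\nabla(\mu_0+t_1m\lambda')\otimes\nabla(\mu_0+t_2m\lambda').$$
The space $\mathcal U'$ defines two base point free linear systems on $\mathbb P(\Lambda)\times\mathfrak B\times\mathfrak B$, one for each copy of $\mathfrak B$. They give a proper map from the total space of the sum of the two dual line bundles to $\operatorname{Spec}\operatorname{Sym}(\mathcal U'\oplus\mathcal U')$. Therefore $\mathcal M$ is finite over $\operatorname{Sym}(\mathcal U'\oplus\mathcal U')$.

The restrictions to $\Lambda$ of $G$-invariant elements form a submodule $\mathcal M'$, which is then generated in degrees $t_1\le t_0$ for some $t_0$. Put $\mu_1:=\mu_0+t_0m\lambda'$.

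Since $P\cong P^*$, the restriction of $f\,\mathrm{id}_P$ lies in $\mathcal M'_{t,t}$. For $t\ge t_0$, it is thus the restriction of a sum $\varphi=\sum w_i\eta_i$. Here $w_i$ is a product of $t-t_0$ elements of $\mathcal U'$, and $\eta_i\in(S\otimes\nabla(\mu_1)\otimes P)^G$ is homogeneous. View $\eta_i$ as a map $P\otimes S\to\nabla(\mu_1)\otimes S$, and multiplication by $w_i$ as a map in the opposite direction.
\end{proof}

Fix a power $c$ of $c_0$ that kills $H^i_\maxim(M(\nabla(\mu_1)\otimes W))$ for $i<d$. Then $c$ does not depend on $q$, and for every $\varphi$ as in the lemma,
\begin{equation}\label{eq:kill}
c\varphi\ \text{ induces zero on }\ H^i_\maxim(M(P\otimes W))\quad\text{for $i<d$}.
\end{equation}

Let $\mathfrak n$ be the irrelevant ideal of $k[\Lambda]$. The next lemma is a form of the usual lower bound for F-pure thresholds (compare \cite{TW}).

\begin{lemma}\label{L:fpt}
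For large $q$, there are $f_1,\dots,f_l\in R_{2a'mt}$ and a product $u$ of $t$ elements of $\mathcal U$ such that $c^lf_1\cdots f_lu$ is non-zero in $k[\Lambda]/\mathfrak n^{[q]}\otimes\nabla(tm\lambda)$.
\end{lemma}
\begin{proof}
Fix $y\in\mathfrak B$. Let $\mathfrak a$ be the ideal of $k[\Lambda]$ generated by the values at $y$ of the elements of $\mathcal U$, and let $\mathfrak b$ be the ideal generated by $R_{a'm}$. Both are $\mathfrak n$-primary and generated in a single degree. So there is a $j_0$ with $\mathfrak a\mathfrak n^{j_0}=\mathfrak n^{j_0+am}$ and $\mathfrak b\mathfrak n^{j_0}=\mathfrak n^{j_0+a'm}$. It follows that
$$\mathfrak a^t\mathfrak b^{2lt}\supseteq\mathfrak n^{j},\qquad j:=j_0+(b-1)mt.$$
For large $q$, we have $l\deg c<q$ and $j+l\deg c\le b(q-1)$, the socle degree of $k[\Lambda]/\mathfrak n^{[q]}$. As $c|_\Lambda\ne0$, we conclude that $c^l\mathfrak n^j\not\subseteq\mathfrak n^{[q]}$.
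\end{proof}

\subsection*{Finding the summand}
Let $H:=\prod_{j\notin I}G_j$, and let $Q_H$ be its $e$-th Steinberg module. With $\bt:=\br+\be$ we have $\St_\bt=Q_H\otimes Q$. Put $\Omega:=Q_H\otimes W$. For large $q$, (a) and (b) show that Lemma~\ref{L:lift} applies to $\Omega$, and $|\Omega|_j\le|\St_\bt|_j$ for all $j$.

Let $E$ be as in that lemma. Comparing weights gives $qp^{r_j}|E_D|_j\le D|V|_j$. Hence
\begin{equation}\label{eq:T}
\text{for $D\le bq$, the module $E_D^Z$ is a direct sum of members of $\mathcal T$.}
\end{equation}

Take $u,f_1,\dots,f_l$ from Lemma~\ref{L:fpt}, and let $\varphi_i$ correspond to $f_i$ as in Lemma~\ref{L:phi}. Multiplication by $u$ is a $G$-map $W^*\to Q\otimes S$, that is, a $G$-map $Q\to W\otimes S$. Tensoring with $Q_H$, we get a $G$-map $\St_\bt\to\Omega\otimes\bar S$, and so an invariant $\bar u\in E$.

Let $c\varphi_i$ act on $P\otimes\Omega\otimes\bar S$. Including and projecting, we get an endomorphism of the direct summand $P\otimes\St_\bt\otimes E^{(\bt)}$. Put $G':=\prod_{j\in I}(G_j)_{s_j+e}$. By (b),
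$$(P\otimes\St_\bt\otimes E^{(\bt)})^{G'}=L\otimes E^{(\bt)},\qquad L:=Q_H\otimes\St_{\br-\bs}^{(\bs+\be)}.$$
Since $L$ is simple over $G_\bt$, the induced endomorphism of this module is $\mathrm{id}_L\otimes\psi_i^{(\bt)}$ for a homogeneous $\psi_i\in\End_G(E)$. We claim that
\begin{equation}\label{eq:chain}
\psi_l\cdots\psi_1(\bar u)\ne0.
\end{equation}

The action map $G\times\Lambda\to V$ gives a $G$-algebra map
$$\varepsilon\colon\bar S\to k[G]\otimes k[\Lambda]/\mathfrak n^{[q]}.$$
Because $\varphi_i$ is equivariant and is scalar on $\Lambda$, we have $\varphi_i(gx)=f_i(x)\,\mathrm{id}_P$ for $g\in G$ and $x\in\Lambda$. So $\varepsilon$ turns $c\varphi_i$ into multiplication by $(cf_i)|_\Lambda$. By (c), the projection to the Steinberg component commutes both with $\varepsilon$ and with this multiplication. Hence $\varepsilon$ sends the left side of \eqref{eq:chain} to $(c^lf_1\cdots f_l)|_\Lambda\cdot\varepsilon(\bar u)$.

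Evaluating at $1\in G$, we obtain the map $W^*\to Q\otimes k[\Lambda]/\mathfrak n^{[q]}$ given by multiplication by $c^lf_1\cdots f_lu$. It is non-zero by Lemma~\ref{L:fpt}, as $\bigoplus\nabla(\mu)$ is a domain. This proves \eqref{eq:chain}.

For large $q$, all the vectors $\psi_i\cdots\psi_1(\bar u)$ have degree at most $bq$, so \eqref{eq:T} applies to them. We deduce that there are an index $i$ and homogeneous direct summands $T,T'$ of $E^Z$ such that
\begin{equation}\label{eq:iso}
T^G\ne0\quad\text{and the component $T\to T'$ of $\psi_i$ is an isomorphism.}
\end{equation}
In case (i), semisimplicity allows us to take $T:=k\bar u$ and $T':=k\psi_1(\bar u)$. In case (ii), decompose each $E_D^Z$ into indecomposables. By \eqref{eq:chain}, some chain $T_0\to\dots\to T_l$ of components of the $\psi_i$ is non-zero on the $T_0$-component of $\bar u$. One of its $l$ maps must be an isomorphism, and the source of that map contains a non-zero invariant.

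\subsection*{End of the proof}
Identify $T'$ with $T$ and put $Y:=Q\otimes T^{(\bt)}$. In either case, $H$ acts trivially on $Y$. The inclusion of $T$ and the projection onto $T'$ lift to homogeneous $S^q$-linear $G$-maps
$$\mathrm{id}_{Q_H}\otimes\iota\colon Q_H\otimes Y\otimes S^q\to\Omega\otimes S,\qquad\pi\colon\Omega\otimes S\to Q_H\otimes Y\otimes S^q.$$
For the first map, take $\iota$ to be given by $u$ in case (i), and use Lemma~\ref{L:lift} in case (ii), where $Q_H=k$. For the second map, use Lemma~\ref{L:lift}.

Tensor both maps with $P$ and compose them with $c\varphi_i$ in between. The result is an endomorphism of $Q_H\otimes P\otimes Y\otimes S^q$ of degree zero. As $Q_H$ is simple over $H$, it equals $\mathrm{id}_{Q_H}\otimes\theta\otimes\mathrm{id}_{S^q}$ for some $\theta\in\End_G(P\otimes Y)$. By \eqref{eq:iso}, $\theta$ is bijective on $(P\otimes Y)^{G'}$.

We remove the factor $Q_H$ by a highest weight argument, as in \cite{Has}. Let $v^+\in Q_H$ be a highest weight vector. For $z\in W\otimes S$, let $\pi_0(z)\in Y\otimes S^q$ be the coefficient of $v^+$ in $\pi(v^+\otimes z)$, with respect to a basis of weight vectors. The map $\pi_0$ is $S^q$-linear and equivariant for $Z\times\prod_{j\in I}G_j$.

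Suppose that $z$ is $H$-invariant. Then $\pi(v^+\otimes z)$ is fixed by the maximal unipotent subgroup of $H$ fixing $v^+$. The $e$-th Frobenius kernel of this subgroup acts trivially on $Y\otimes S^q$, and its fixed space in $Q_H$ is $kv^+$. Thus $\pi(v^+\otimes z)=v^+\otimes\pi_0(z)$. So $\pi_0(z)$ is fixed by a Borel subgroup of $H$, whence by $H$.

We therefore get $R^q$-linear maps
$$(P\otimes Y\otimes S^q)^G\xrightarrow{\ \iota\ }M(P\otimes W)\xrightarrow{\ c\varphi_i\ }M(P\otimes W)\xrightarrow{\ \pi_0\ }(P\otimes Y\otimes S^q)^G,$$
whose composition is induced by $\theta$. By \eqref{eq:kill}, it is zero on local cohomology in degrees below $d$.

Finally, $G_\be$ acts trivially on $S^q$, and by (b),
$$(P\otimes Y)^{G_\be}=U_1^{(\be)},\qquad U_1:=\St_\bs\otimes\St_\br\otimes T^{(\br)}.$$
Taking $q$-th powers identifies the $R$-module $M(U_1)$ with the $R^q$-module $(P\otimes Y\otimes S^q)^G$. The map $\theta$ induces an endomorphism of $U_1$. Let $U$ be its Fitting summand, the largest direct summand on which it is bijective. Then $U$ contains $U_1^{G_\bs}=\St_{\br-\bs}^{(\bs)}\otimes T^{(\br)}$, and hence $\St_{\br-\bs}^{(\bs)}$, because $T^G\neq0$.

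For $i<d$, the map induced by $\theta$ on $H^i_\maxim(M(U))$ is both bijective and zero, so this module vanishes. The module $U_1$ is tilting by (a) and (b), and $U_1\otimes S$ is good by Lemma~\ref{L:good}. Both properties pass to $U$. This proves Proposition~\ref{P:crit}.\qed

\section{Application: rings of invariants}\label{s:app}
We keep $G=Z\times G_1\times\dots\times G_n$ for the next three results. The first two choose the parameters in Proposition~\ref{P:crit}.

\begin{proposition}\label{P:large}
There is an $N_1$, depending only on $\gamma$, $\dim G$ and the root system, with the following property. Suppose that $p\ge N_1$ and $|V|_j\le p/N_1$ for all $j\notin I$. Suppose also that $I$ is empty or $V$ is $(\gamma,N_1)$-wide on $I$. Then $M(U)$ is a small MCM for some tilting module $U$ with $U\otimes S$ good.
\end{proposition}
\begin{proof}
Put $\Gamma:=8n^2\gamma$, and take $N_1>6\varrho\Gamma^{n+1}+\dim G$. If $I$ is empty, then $S$ is good by Lemma~\ref{L:good} with $\br=\be=0$. So $R$ is strongly F-regular by \cite{Has}, and we take $U=k$.

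Let $I$ be non-empty. Since $p>\Gamma^{n+1}$, each of the $n$ intervals $(6\varrho|V|_j,\,6\varrho\Gamma^{n+1}|V|_j]$ contains at most one power of $p$. Hence for some $A=6\varrho\Gamma^i$ with $0\le i\le n$, none of the intervals $(A|V|_j,\,\Gamma A|V|_j]$ contains a power of $p$.

Let $r_j\ge0$ be minimal with $p^{r_j+1}>\Gamma A|V|_j$. Then \eqref{eq:r} holds, $r_j=0$ for $j\notin I$, and $p^{r_j}\le A|V|_j$ for $j\in I$. Take $\bs:=\br$, $l:=1$ and $a=a':=n\gamma A$, so that $b\le4n\gamma A$. Every $T\in\mathcal T$ has $|T|_j<p/2n$ for all $j$. As $p\ge2\varrho$, it is simple by (d).

Thus Proposition~\ref{P:crit}(i) applies. The resulting $U$ contains $k$, so $M(U)$ contains $R$ and is non-zero.
\end{proof}

Call $V$ \emph{generically free} if the scheme-theoretic kernel $K$ of the action is finite and central, and some $v\in V$ has a closed orbit and scheme-theoretic stabilizer $K$.

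\begin{proposition}\label{P:any}
There is an $N_2$, depending only on $\gamma$, $\dim G$, the root system and $p$, such that $R$ has a graded small MCM whenever $V$ is generically free and $(\gamma,N_2)$-wide on $\{1,\dots,n\}$.
\end{proposition}
\begin{proof}
There are only finitely many indecomposable tilting modules $T$ with trivial $Z$-action and $|T|_j\le n\gamma p+1$ for all $j$. The radical of the endomorphism algebra of their direct sum is nilpotent. So there is an $l$ such that any composition of $l$ non-isomorphisms between them is zero. Put
$$a':=n\gamma p,\qquad A:=\max(6\varrho,\,2la'+1),\qquad a:=n\gamma pA.$$
Let $s_j:=1$, and let $r_j$ be minimal with $p^{r_j}\ge A|V|_j$. Then $b\le(n\gamma p+1)A$, so that every $T\in\mathcal T$ has $|T|_j\le n\gamma p+1$. Thus Proposition~\ref{P:crit}(ii) applies with $N_2:=b+\dim G$.

It remains to see that $M(U)\ne0$. The highest weight of $U':=\St_{\br-\bs}^{(\bs)}$ is $\sum(p^{r_j}-p)\rho_j$. It lies in the root lattice, since each $p^{r_j}-p$ is even. So $K$ acts trivially on $U'$. The stable points with stabilizer $K$ form a non-empty open set, which is a principal $G/K$-bundle over an open subset of $\operatorname{Spec}R$ (\cite[Proposition 0.9]{GIT}). By descent, $M(U')\subseteq M(U)$ has rank $\dim U'$.
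\end{proof}

\subsection*{Wide representations}
Call a weight $\chi$ of $V$ \emph{$j$-long} if $|\chi|_j\ge|V|_j/2$. Let $\mathsf w$ be the order of the Weyl group.

\begin{lemma}\label{L:long}
Let $G$ be semisimple.
\begin{enumerate}
\item There is a $\gamma$, depending only on the root system, such that $V$ is $(\gamma,h)$-wide on $I$ whenever it has at least $\mathsf wh$ weights that are $j$-long, for each $j\in I$.
\item A saturated $V$ has at least $|V|_j/4$ weights that are $j$-long.
\item If $n=1$, $p\ge5$ and $V$ is irreducible with at most $\ell$ long weights, then $\dim V$ is bounded in terms of $\ell$ and the root system.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The Weyl group of $G_j$ acts irreducibly and non-trivially on its real weight space. By compactness, there is a $\gamma$ such that
$$\gamma\min_w\pair{w\chi_j}\xi\le-2|\chi|_j\|\xi\|_j$$
for all $j$, $\xi$ and $\chi$, where $\chi_j$ is the $j$-th component of $\chi$. Given $\xi$, let $j\in I$ attain the maximum in \eqref{eq:wide}. Conjugating each component separately, we see that every $j$-long weight has a conjugate satisfying \eqref{eq:wide}.

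(2) If $\pair\chi{2\rho_j^\vee}>0$, then $\pair\chi{\alpha^\vee}>0$ for some simple root $\alpha$ of $G_j$, and $\chi-\alpha$ is again a weight. So $\pair\chi{2\rho_j^\vee}$ takes all the values $|V|_j-2i$ with $0\le i\le|V|_j/4$.

(3) Write $V=\bigotimes L(\nu_i)^{(i)}$ with $\nu_i$ restricted, and put $\nu:=\sum p^i\nu_i$. For a simple root $\alpha$ and $0\le x\le\pair{\nu_i}{\alpha^\vee}$, the weight $\nu-p^ix\alpha$ occurs in $V$. It is long if $4x\le\pair{\nu_i}{\alpha^\vee}$. It is also long if $x=1$ and $\nu_{i'}\ne0$ for some $i'>i$. Hence at most $\ell$ of the $\nu_i$ are non-zero, and all $\pair{\nu_i}{\alpha^\vee}$ are less than $4\ell$.
\end{proof}

We turn to the theorems. The invariants of the identity component are finite over $k[V]^G$, so we may assume that $G$ is connected. We may also replace $G$ by a central cover of the form $Z\times G_1\times\dots\times G_n$.

\begin{proof}[Proof of Theorem~\ref{T:vector}]
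Discard those weight spaces of $Z$ in $V$ whose weight occurs in no linear relation with positive coefficients among weights of $Z$. This changes none of the rings $k[V^{\oplus m}]^G$. Then replace $G$ by a central cover of its image $\bar G\subseteq\mathrm{GL}(V)$. If $\bar G$ is a torus, apply \cite{HR}.

Otherwise, every $\xi\ne0$ is negative on some weight of $V$. Indeed, suppose that $\xi$ is non-negative on all weights. Averaging over the Weyl group shows that its $Z$-component is non-negative on them, and hence zero by the first reduction. The averages are then zero, so $\xi$ vanishes on all weights, and $\xi=0$. By compactness, there is a $\gamma$ such that $V^{\oplus m}$ is $(\gamma,m)$-wide on $\{1,\dots,n\}$ for all $m$.

By Proposition~\ref{P:any}, it remains to check that $V^{\oplus m}$ is generically free for $m\ge2\dim G+2$. The Lie algebra of $\bar G$ acts faithfully, so some $\dim G$ vectors have a finite \'etale common stabilizer in $\bar G$. One more vector makes this stabilizer trivial. By the Hilbert-Mumford criterion, the non-stable points of $V^{\oplus(\dim G+1)}$ lie in the $G$-saturations of finitely many subspaces of codimension at least $\dim G+1$. So a stable point exists there. Any tuple containing both of these tuples is stable with trivial stabilizer in $\bar G$.
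\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Only finitely many root systems occur, so we may choose $\gamma$ as in Lemma~\ref{L:long} and $N_1$ as in Proposition~\ref{P:large} uniformly.

For \eqref{i:sat}, let $I$ consist of those $j$ with $|V|_j>p/N_1$. If $p\ge4\mathsf wN_1^2$, then $I$ is empty or $V$ is $(\gamma,N_1)$-wide on $I$, by parts (1) and (2) of Lemma~\ref{L:long}. So Proposition~\ref{P:large} applies. For \eqref{i:irr}, use parts (1) and (3) in the same way.

For \eqref{i:vec}, replace $G$ by the simply connected cover of its image. A sum of $m$ copies has at least $m$ weights that are $j$-long, for every $j$. For $p\ge N_1$, apply Proposition~\ref{P:large}. For the finitely many smaller primes, apply Proposition~\ref{P:any}; generic freeness was checked in the previous proof.

For \eqref{i:forms}, large primes are covered by \eqref{i:sat}. For the remaining primes, we apply Proposition~\ref{P:any}. The space of forms of large degree is sufficiently wide by Lemma~\ref{L:long}. To see that it is generically free, let $v$ be a product of many general linear forms. It is stable, because Hilbert-Mumford weights add under products and the configuration of its factors is stable. No non-trivial element of $\mathrm{PGL}_n(k)$ preserves this configuration. A vector field tangent to the divisor of $v$ is tangent to each of its hyperplanes, and so is zero. Hence the stabilizer scheme of $v$ is central. As the center acts on $V$ by a character, this stabilizer is the kernel of the action.
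\end{proof}

\subsection*{Mixed characteristic}
\begin{corollary}\label{C:mixed}
Let $\OO$ be a complete discrete valuation ring of characteristic zero with residue field $k$. Let $\mathbf G$ be a split semisimple group over $\OO$ of relative dimension at most $D$, acting linearly on a finite free $\OO$-module $\mathbf V$. If $p\ge N$, then the localization of $\mathbf R:=\OO[\mathbf V]^{\mathbf G}$ at its homogeneous maximal ideal has a small MCM.
\end{corollary}
\begin{proof}
We may assume that $\mathbf G$ is simply connected. Let $\varpi$ be a uniformizer. The reduction $V$ of $\mathbf V$ is saturated, so the proof of Theorem~\ref{T:main}\eqref{i:sat} gives a tilting module $U$ such that $U\otimes S$ is good and $M(U)$ is a small MCM. Lift $U$ to a $\mathbf G$-module $\mathbf U$ that is free over $\OO$ (\cite[II.E]{Jan}), and put $\mathbf M:=(\mathbf U\otimes\OO[\mathbf V])^{\mathbf G}$.

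Each graded piece of $H^1(\mathbf G,\mathbf U\otimes\OO[\mathbf V])$ is finite over $\OO$. Its reduction modulo $\varpi$ embeds in $H^1(G,U\otimes S)=0$, so it vanishes. Hence $\mathbf M/\varpi\mathbf M=M(U)$. By \cite{FvdK}, $\mathbf R$ is finitely generated, $\mathbf M$ is finite over it, and $R$ is a finite extension of $\mathbf R/\varpi\mathbf R$. Since $\varpi$ is a non-zerodivisor on $\mathbf R$ and on $\mathbf M$, the dimension of $\mathbf R$ and the depth of $\mathbf M$ at the homogeneous maximal ideal both equal $d+1$.
\end{proof}

\section{Appendix: an F-indecomposable hypersurface}
A module is \emph{F-indecomposable} if all of its Frobenius transforms are indecomposable. For a complete local ring $A$ with residue field $k$, viewed as a module over itself, this means that no $\End_{A^q}(A)$ has a non-trivial idempotent.

Let $f\in k[x,y,z]$ define a smooth plane quintic $C$, and put $B:=k[x,y,z]/(f)$. Since $\dim B_6=25>18=3\dim B_2$, there is a sextic form $g\notin(f,f_x,f_y,f_z)$.

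\begin{theorem}
The normal domain $A:=k[[x,y,z]]/(f+g)$ is F-indecomposable.
\end{theorem}
\begin{proof}
The associated graded ring of $A$ is the normal domain $B$. So $A$ is normal, and the order function $v$ is a valuation. Suppose that $\epsilon\ne0,1$ is an idempotent of $\End_{A^q}(A)$.

The fraction field of $A$ has a basis over its $q$-th powers whose initial forms are independent over $B^q$. Hence there is a largest integer $l$ such that $v(\epsilon h)\ge v(h)+l$ for all $h$. Then $\epsilon$ induces a non-zero $B^q$-linear endomorphism of $B$ of degree $l$. This gives $\OO_C^q$-linear maps $\OO_C(m)\to\OO_C(m+l)$, not all zero, and these maps are differential operators.

The symbol of such an operator of order $j$ is a section of $T_C^{\otimes j}(l)=\OO_C(l-2j)$. Thus $l\ge0$, and $\epsilon^2=\epsilon$ forces $l=0$. The operators are therefore scalars $e_m\in\{0,1\}$, periodic in $m$ and not all zero. The same argument for $1-\epsilon$ shows that they are not all one. Choose $m\ge0$ with $e_m=1$ and $e_{m+1}=0$.

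The blow-up $X$ of the maximal ideal of $A$ has exceptional curve $C$, with conormal bundle $\OO_C(1)$. As $\epsilon$ is $A^q$-linear and preserves the powers of the maximal ideal, it acts on the exact sequence
$$0\to\OO_C(m+1)\to\OO_X(-mC)|_{2C}\to\OO_C(m)\to0.$$
It kills the left term and is the identity on the right term. So it defines an $\OO_X^q$-linear splitting $\sigma$.

Locally on $C$, choose ring retractions $\OO_C\to\OO_{2C}$, and splittings $\sigma_i$ that are linear with respect to them. The differences of the retractions form a cocycle with class $\zeta\in H^1(C,T_C(1))$. Each $\sigma_i-\sigma_j$ is an operator of order at most one, and these have that cocycle as their symbols.

Each $\sigma-\sigma_i$ is a differential operator $\OO_C(m)\to\OO_C(m+1)$. If their maximal order were $j\ge2$, then their symbols would glue to a non-zero section of $\OO_C(1-2j)$, which is impossible. So they have order at most one, and their symbols show that $\zeta=0$.

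On the other hand, up to sign $\zeta$ is the image of $g$ under the connecting map of
$$0\to T_C(1)\to T_{\mathbb P^2}(1)|_C\to\OO_C(6)\to0.$$
The map $H^1(\OO_C(1))\to H^1(\OO_C(2))^3$ is dual to the bijection $B_0^3\to B_1$, and hence injective. By the Euler sequence, $B_2^3$ therefore surjects onto $H^0(T_{\mathbb P^2}(1)|_C)$. So $\zeta=0$ means that $g\in(f,f_x,f_y,f_z)$, a contradiction.
\end{proof}

\end{document}
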